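\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,bm}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Monotone approach to a Gaussian propagator in diffusion with stochastic diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A particle whose diffusion coefficient (DC) fluctuates has a heavy-tailed propagator, which becomes Gaussian at long times if the DC is ergodic. Here we determine how this limit is approached. We prove that the approach is monotone whenever the DC is a function of an equilibrium Markov process with detailed balance: the characteristic function and the moment generating function of the rescaled displacement decrease with time at every wave number. The state space and the rates are arbitrary, and only the mean of the DC has to be finite. This gives an $H$ theorem, in which the R\'enyi entropies of all integer orders $p\ge2$ increase. Under a logarithmic Sobolev inequality, we also bound the characteristic function from both sides in terms of that at any earlier time. Finally, we show that the autocovariance function fixes the speed of convergence of the propagator for bounded DCs, but not in general.
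\end{abstract}

\maketitle

\section{Introduction}

The mobility of a molecule in a soft or living material is rarely constant. A protein changes its conformation, a receptor meets a changing membrane~\cite{Manzo15}, and water is exchanged between tissue compartments~\cite{Karger85,Olesen22}. Such motion is modeled by Brownian motion with a stochastic diffusion coefficient (DC)~\cite{Akimoto25}.

A crossover from a heavy-tailed to a Gaussian propagator was first found in particular models~\cite{Chubynsky14,Miyaguchi16,Chechkin17}. Uchida, Washizu, and Miyoshi~\cite{Uchida23} showed that the kurtosis exceeds its Gaussian value for a broad class of DCs, and that ergodicity leads to a Gaussian limit. They measured the speed of convergence by the non-Gaussian parameter, which is given by the autocovariance function of the DC. This fourth-moment theory has since been extended to correlated displacements~\cite{Lanoiselee26}.

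These results leave open whether the propagator moves steadily toward the Gaussian, or whether non-Gaussian features can fade and then return. Partial answers are known. For finitely many states in equilibrium exchange, the kurtosis decreases with time~\cite{Jensen24}. For two states, an explicit solution shows that the whole characteristic function decreases when the wave number $k$ is varied so that $k^2t$ is fixed~\cite{Olesen22}. Comparison methods from queueing theory apply when the states are ordered and the chain and its time reversal are stochastically monotone~\cite{Bauerle98}. Karlin's theorem gives an analogous monotonicity for any finite chain, but only for the leading eigenvalue~\cite{Karlin82,Altenberg12}. To our knowledge, no result covers all wave numbers and all times for a general equilibrium process.

A second question concerns the speed. A fourth moment may be dominated by rare particles, so its decay need not be that of the distance between the propagator and the Gaussian.

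This paper answers both questions. Section~\ref{sec:model} specifies the model, and Sec.~\ref{sec:fk} relates the propagator to a Feynman--Kac equation. In Sec.~\ref{sec:prop}, we prove that detailed balance suffices for monotone convergence [Eq.~(\ref{eq:main})], strengthen this to a two-sided relation between any two times [Eq.~(\ref{eq:two})], and identify the quantity that sets the speed [Eq.~(\ref{eq:speed})]. Section~\ref{sec:disc} compares these results with earlier approaches and states their limits.

\section{Model}\label{sec:model}

The position $\bm x(t)$ of a particle in $n$ dimensions obeys
\begin{equation}
\frac{d\bm x(t)}{dt}=\sqrt{2D(t)}\,\bm\xi(t), \label{eq:langevin}
\end{equation}
where $\bm\xi(t)$ is standard Gaussian white noise. The DC $D(t)\ge0$ is a measurable stationary process, independent of the noise, with mean $0<\mu<\infty$. As in Ref.~\cite{Uchida23}, Eq.~(\ref{eq:langevin}) is solved separately for each path of the DC. The time-averaged DC is
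\begin{equation}
S(t)=\frac1t\int_0^tD(s)\,ds .
\end{equation}

We call a DC \emph{reversible} if $D(t)=\cD(Y(t))$ for some function $\cD$ and some stationary Markov process $Y(t)$ that satisfies detailed balance. Detailed balance means that $(Y(0),Y(\tau))$ and $(Y(\tau),Y(0))$ have the same distribution for every $\tau$. The state space of $Y$ is arbitrary, and $D(t)$ itself need not be Markovian. We make the usual technical assumptions that $Y$ is measurable and that its transition semigroup $P_\tau$ is strongly continuous on $L^2(\pi)$, where $\pi$ is the distribution of $Y(0)$.

We write $(f,g)=\int fg\,d\pi$. The generator $L$ of $P_\tau$ is self-adjoint, with $L\le0$ and $L1=0$. The Dirichlet form is
\begin{equation}
\cE(f)=\lim_{\tau\downarrow0}\frac{(f,f-P_\tau f)}{\tau}. \label{eq:form}
\end{equation}
By the spectral theorem, the limit exists in $[0,\infty]$ and equals $-(f,Lf)$ on the domain of $L$.

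For a probability density $\rho$ with respect to $\pi$, we put $\Ent(\rho)=\int\rho\ln\rho\,d\pi\ge0$. We denote by $\alpha\ge0$ any constant for which the logarithmic Sobolev inequality
\begin{equation}
\alpha\Ent(\rho)\le\cE(\sqrt\rho) \label{eq:lsi}
\end{equation}
holds for all $\rho$. The choice $\alpha=0$ is always allowed, so this is not an additional assumption.

\section{Feynman--Kac equation}\label{sec:fk}

\subsection{Derivation}\label{sec:deriv}

Our central quantity is
\begin{equation}
\Lambda(t,z)=\ln\left\langle e^{z[S(t)-\mu]}\right\rangle ,
\end{equation}
where $z$ is real. It is nonnegative and convex in $z$. It is finite for $z\le0$, and we allow the value $+\infty$ for $z>0$.

Let the DC be reversible, and suppose for now that $\cD$ is bounded. We fix $t>0$ and $z$, and set
\begin{equation}
V=\frac zt(\cD-\mu),\qquad H=L+V,\qquad u_s=e^{sH}1 .
\end{equation}
The function $u_s$ solves $\partial_su_s=Hu_s$ with $u_0=1$. By the Feynman--Kac formula,
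\begin{equation}
u_s(y)=\left\langle \exp\int_0^sV(Y(s'))\,ds'\,\Big|\,Y(0)=y\right\rangle .
\end{equation}
For $0\le s\le t$, $u_s$ therefore lies between two positive constants. It belongs to the domain of $L$ and is continuously differentiable in $L^2(\pi)$, because $V$ is bounded and $L1=0$. Consequently, integrals of smooth functions of $u_s$ and $u_{t-s}$ against bounded weights can be differentiated by the chain rule. Indeed, the Taylor remainder is bounded by a constant times the squared $L^2$ norm of the increments.

We put
\begin{equation}
Z(s)=(1,u_s)=e^{\Lambda(s,zs/t)},\qquad Z=Z(t),\qquad v_s=u_{t-s}. \label{eq:Z}
\end{equation}
The derivative $Z'(s)=(V,u_s)$ is continuous in all parameters, and derivatives in $z$ can be taken under the average. Hence $\Lambda$ is continuously differentiable for $t>0$. Since $H$ is self-adjoint, for every $s\in[0,t]$ we have
\begin{equation}
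\varepsilon\equiv\frac{Z'(t)}{Z}=\frac{(v_s,Hu_s)}{Z}=\partial_t\Lambda+\frac zt\,\partial_z\Lambda . \label{eq:eps}
\end{equation}

Next, we give each path of $Y$ the weight $M=e^{z[S(t)-\mu]}/Z$, whose mean is one. The Markov property gives
$\langle Mf(Y(s))\rangle=(1,e^{sH}[f v_s])/Z=(u_s,fv_s)/Z$ for bounded $f$. Thus
\begin{equation}
\langle M\,|\,Y(s)\rangle=\rho_s(Y(s)),\qquad \rho_s=\frac{u_sv_s}{Z}. \label{eq:rho}
\end{equation}
The following three numbers will be used:
\begin{equation}
W=-t\,\partial_t\Lambda,\qquad J=\langle M\ln M\rangle=z\,\partial_z\Lambda-\Lambda,\qquad R=t\varepsilon-\Lambda .
\end{equation}
By Eq.~(\ref{eq:eps}), they are related by
\begin{equation}
W=J-R. \label{eq:WJR}
\end{equation}

\subsection{Propagator}

For a given path of the DC, the displacement is Gaussian with covariance $2tS(t)I_n$~\cite{Chechkin17,Uchida23}. We remove the trivial spreading by introducing
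\begin{equation}
\bm X(t)=\frac{\bm x(t)-\bm x(0)}{\sqrt{2\mu t}},\qquad U(t)=\frac{S(t)}{\mu}.
\end{equation}
The distribution of $\bm X(t)$ is the rescaled propagator $g_t=\langle\phi_{U(t)}\rangle$. Here $\phi_U$ is the centered Gaussian with covariance $UI_n$, $\phi_0$ is a point mass, and we write $\phi=\phi_1$. With $k=|\bm k|$, we obtain
\begin{align}
\hat g_t(\bm k)\equiv\left\langle e^{i\bm k\cdot\bm X(t)}\right\rangle&=\left\langle e^{-k^2U(t)/2}\right\rangle=\exp\left[-\frac{k^2}2+\Lambda\Big(t,-\frac{k^2}{2\mu}\Big)\right], \label{eq:cf}\\
\left\langle e^{\bm k\cdot\bm X(t)}\right\rangle&=\exp\left[\frac{k^2}2+\Lambda\Big(t,\frac{k^2}{2\mu}\Big)\right]. \label{eq:mgf}
\end{align}
Therefore, $\Lambda$ contains the entire deviation from the Gaussian. Negative values of $z$ give the characteristic function, and positive values give the exponential moments, which probe the tails. The non-Gaussian parameter $A(t)=\langle[U(t)-1]^2\rangle$ of Ref.~\cite{Uchida23} is only the coefficient of $z^2$, through $\Lambda\simeq\mu^2A(t)z^2/2$.

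\section{Properties of the diffusion}\label{sec:prop}

\subsection{General theory}\label{sec:mono}

Our main result is that, \emph{for every reversible DC and every real $z$,}
\begin{equation}
\Lambda(t_2,z)\le\Lambda(t_1,z)\qquad(0<t_1<t_2). \label{eq:main}
\end{equation}
We first take $\cD$ bounded and prove $W\ge0$. We do so by placing the entropy of the weighted ensemble at the middle of the time window between $R$ and $J$.

The first ingredient is a finite-time form of the Donsker--Varadhan bound~\cite{DV75}. Let $\rho$ be a bounded probability density with $\cE(\sqrt\rho)<\infty$. Let $w$ be in the domain of $L$ and lie between two positive constants. Inside an average, we let an unprimed function denote its value at $Y(0)$ and a primed function its value at $Y(\tau)$. Detailed balance and the inequality of arithmetic and geometric means give
\begin{equation}
\Big(\frac\rho w,P_\tau w\Big)=\frac12\left\langle\rho\frac{w'}w+\rho'\frac w{w'}\right\rangle\ge\left\langle\sqrt{\rho\rho'}\right\rangle=(\sqrt\rho,P_\tau\sqrt\rho).
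\end{equation}
We subtract one, divide by $\tau$, and let $\tau\downarrow0$. This yields $\int\rho\,(Lw/w)\,d\pi\ge-\cE(\sqrt\rho)$. Choosing $w=u_s$, we find
\begin{equation}
\frac d{ds}\int\rho\ln u_s\,d\pi=\int\rho\,\frac{Hu_s}{u_s}\,d\pi\ge(V,\rho)-\cE(\sqrt\rho).
\end{equation}
We integrate over $0\le s\le t$. Jensen's inequality gives $\int\rho\ln(u_t/\rho)\,d\pi\le\ln Z$, that is, $\int\rho\ln u_t\,d\pi\le\Lambda+\Ent(\rho)$. Hence
\begin{equation}
\Lambda\ge t\left[(V,\rho)-\cE(\sqrt\rho)\right]-\Ent(\rho). \label{eq:trial}
\end{equation}

We now take $\rho=\rho_{t/2}$. At this time $u$ and $v$ coincide, so $\sqrt\rho=u_{t/2}/\sqrt Z$. The bracket in Eq.~(\ref{eq:trial}) is then $(u_{t/2},Hu_{t/2})/Z$, which is exactly $\varepsilon$ by Eq.~(\ref{eq:eps}). Thus
\begin{equation}
R\le\Ent(\rho_{t/2}). \label{eq:left}
\end{equation}
On the other hand, $\rho_{t/2}$ is a conditional average of $M$ by Eq.~(\ref{eq:rho}). Jensen's inequality for the convex function $M\ln M$ gives
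\begin{equation}
\Ent(\rho_{t/2})\le J. \label{eq:right}
\end{equation}
Equations~(\ref{eq:WJR}), (\ref{eq:left}), and (\ref{eq:right}) imply $W\ge0$. This proves Eq.~(\ref{eq:main}) for bounded $\cD$.

For unbounded $\cD$, we note that Eq.~(\ref{eq:main}) is equivalent to $\langle e^{zS(t_2)}\rangle\le\langle e^{zS(t_1)}\rangle$. We apply this to $\min(\cD,N)$ and let $N\to\infty$. Both sides converge, by dominated convergence for $z\le0$ and by monotone convergence for $z>0$. This completes the proof.

For bounded $\cD$ and $z\ne0$, the decrease is strict unless the DC is frozen, that is, unless $D(s)=D(0)$ almost surely for each $s$. To see this, suppose that $W=0$ at some $t$, and put $\tau=t/2$. Then Eq.~(\ref{eq:right}) is an equality, so $S(t)$ is a function of $Y(\tau)$. Given $Y(\tau)$, the integrals of $D$ over $[0,\tau]$ and $[\tau,t]$ are independent. Each of them must therefore equal its conditional mean. By detailed balance, both means are $f(Y(\tau))$, where $f=\int_0^\tau P_s\cD\,ds$. Shifting the second interval back to $[0,\tau]$ gives $f(Y(0))=f(Y(\tau))$, and so $(1-P_\tau)f=0$. In the spectral representation of $-L$, this says that the multiplier $(1-e^{-\lambda\tau})^2/\lambda$ annihilates $\cD$. The multiplier is positive for $\lambda>0$, so $L\cD=0$. Hence $\langle[D(s)-D(0)]^2\rangle=2(\cD,\cD-P_s\cD)=0$.

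\subsection{Propagators at two times}\label{sec:two}

Equation~(\ref{eq:main}) can be made quantitative. We define
\begin{equation}
m(t)=\begin{cases}1&(\alpha t\le1),\\[1mm] \dfrac{(1+\alpha t)^2}{4\alpha t}&(\alpha t\ge1),\end{cases}
\qquad r=\frac{t_2}{t_1},\qquad q=\frac{m(t_2)}{m(t_1)} .
\end{equation}
We show that, \emph{for every reversible DC, every real $z$, and $0<t_1<t_2$,}
\begin{equation}
r\,\Lambda(t_1,z/r)\le\Lambda(t_2,z)\le q\,\Lambda(t_1,z/q). \label{eq:two}
\end{equation}
Since $q\ge1$ and $\Lambda$ is convex with $\Lambda(t,0)=0$, the upper bound contains Eq.~(\ref{eq:main}). The mean $\mu$ cancels from Eq.~(\ref{eq:two}), and $\min(\cD,N)$ has the same process $Y$ and the same $\alpha$. The truncation argument above thus applies again, and we may assume that $\cD$ is bounded.

The lower bound is the familiar logarithmic convexity of a self-adjoint semigroup. We take $t=t_2$ in Eq.~(\ref{eq:Z}). Then $Z(s)$ is the average of $e^{s\lambda}$ over a spectral probability measure of $H$, and Jensen's inequality gives $Z(t_2)\ge Z(t_1)^r$.

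For the upper bound, we apply Eq.~(\ref{eq:trial}) at all times $s$ rather than only at $t/2$. We introduce
\begin{equation}
b_s=\cE(\sqrt{\rho_s})+\frac{(v_s,Lu_s)}Z,\qquad K=\int_0^tb_s\,ds,\qquad \theta_s=\frac12\ln\frac{u_s}{v_s}. \label{eq:b}
\end{equation}
The pair $(\rho_s,\theta_s)$ is the usual density and phase of a Schr\"odinger bridge~\cite{Leonard14}.

We first show that $K\le R/2$. We fix $s$, drop it from the notation, and put $a=\theta-\theta'$. Then $uv'/Z=\sqrt{\rho\rho'}\,e^{a}$ and $vu'/Z=\sqrt{\rho\rho'}\,e^{-a}$. Symmetrizing by detailed balance and using Eq.~(\ref{eq:form}), we obtain
\begin{equation}
b_s=\lim_{\tau\downarrow0}\frac1\tau\left\langle\sqrt{\rho\rho'}\,(\cosh a-1)\right\rangle .
\end{equation}
In the same way,
\begin{equation}
j_s\equiv\frac1Z\int\theta\,(uLv-vLu)\,d\pi=\lim_{\tau\downarrow0}\frac{\langle\theta\,(uv'-vu')\rangle}{\tau Z}=\lim_{\tau\downarrow0}\frac1\tau\left\langle\sqrt{\rho\rho'}\,a\sinh a\right\rangle .
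\end{equation}
Since $a\sinh a\ge2(\cosh a-1)$, we have $0\le2b_s\le j_s$. In particular, $\cE(\sqrt{\rho_s})$ is finite.

The evolution equations are $\partial_s\rho=(vLu-uLv)/Z$ and $\partial_s\theta=(Hu/u+Hv/v)/2$. With Eq.~(\ref{eq:eps}), they give
\begin{equation}
\frac d{ds}\int\rho_s\theta_s\,d\pi=\varepsilon-j_s .
\end{equation}
Because $\rho_0=\rho_t=u_t/Z$, the integral on the left equals $-[\Lambda+\Ent(\rho_0)]/2$ at $s=0$ and $+[\Lambda+\Ent(\rho_0)]/2$ at $s=t$. Integration over $s$ therefore yields
\begin{equation}
R=\Ent(\rho_0)+\int_0^tj_s\,ds\ge2K. \label{eq:RK}
\end{equation}

Next, Eqs.~(\ref{eq:eps}) and (\ref{eq:b}) give
\begin{equation}
(V,\rho_s)-\cE(\sqrt{\rho_s})=\varepsilon-b_s. \label{eq:energy}
\end{equation}
We also have $\int_0^t(V,\rho_s)\,ds=z\,\partial_z\Lambda=t\varepsilon+W$. Integrating Eq.~(\ref{eq:energy}) thus leads to
\begin{equation}
\int_0^t\cE(\sqrt{\rho_s})\,ds=K+W. \label{eq:KW}
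\end{equation}
Equation~(\ref{eq:trial}) with $\rho=\rho_s$, combined with Eq.~(\ref{eq:energy}), reads $R\le tb_s+\Ent(\rho_s)$. We average this over $s\in[0,t]$ and use Eqs.~(\ref{eq:lsi}) and (\ref{eq:KW}). The result is
\begin{equation}
\alpha t\,(R-K)\le K+W .
\end{equation}
By Eq.~(\ref{eq:RK}), it follows that $(\alpha t-1)R\le2W$. We substitute $R=J-W$, and use $W\ge0$ when $\alpha t\le1$. This gives
\begin{equation}
W\ge\frac{\max(\alpha t-1,0)}{\alpha t+1}\,J=\frac tm\frac{dm}{dt}\,J. \label{eq:WJ}
\end{equation}
Finally, with $W$ and $J$ evaluated at $(t,zm(t))$,
\begin{equation}
\frac d{dt}\,\frac{\Lambda(t,zm(t))}{m(t)}=\frac1{tm}\left(-W+\frac tm\frac{dm}{dt}\,J\right)\le0 .
\end{equation}
Comparing the times $t_1$ and $t_2$ and replacing $z$ by $z/m(t_2)$ proves the upper bound in Eq.~(\ref{eq:two}).

In terms of the propagator, Eq.~(\ref{eq:two}) becomes
\begin{equation}
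\left[\hat g_{t_1}(\bm k/\sqrt r)\right]^r\le\hat g_{t_2}(\bm k)\le\left[\hat g_{t_1}(\bm k/\sqrt q)\right]^q, \label{eq:twocf}
\end{equation}
and the same relation holds for the exponential moments. For integer $r$, the left side is what $r$ independent displacements of duration $t_1$ would give. The memory of the DC thus lowers the effective number of independent displacements from $r$ to no less than $q$. For $\alpha t_1\ge1$,
\begin{equation}
\left(1+\frac1{\alpha t_1}\right)^{-2}\le\frac qr\le1 ,
\end{equation}
however large $t_2$ is. The two exponents therefore agree asymptotically for $\alpha t_1\gg1$. The lower bound also shows that the linear growth of $m(t)$ cannot be improved.

\subsection{Shape of the propagator}\label{sec:shape}

For a reversible DC, Eqs.~(\ref{eq:cf}) and (\ref{eq:main}) give
\begin{equation}
e^{-k^2/2}\le\hat g_{t_2}(\bm k)\le\hat g_{t_1}(\bm k)\qquad(t_1<t_2). \label{eq:order}
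\end{equation}
By Eq.~(\ref{eq:mgf}), all exponential moments of $\bm X(t)$ are nonincreasing as well. We now derive four consequences. In the first three we assume $S(t)>0$ almost surely, so that $g_t$ is a density.

First, suppose that $g_{t_1}(\bm 0)=(2\pi)^{-n}\int\hat g_{t_1}\,d\bm k$ is finite. The Fourier transform of $g_t-\phi$ is nonnegative, so for $t\ge t_1$,
\begin{equation}
\sup_{\bm X}|g_t-\phi|=g_t(\bm 0)-\phi(\bm 0)=\frac1{(2\pi)^n}\int\left[\hat g_t(\bm k)-e^{-k^2/2}\right]d\bm k .
\end{equation}
The largest deviation from the Gaussian is thus located at the peak and never increases. For an ergodic DC, it tends to zero by dominated convergence.

Second, for an integer $p\ge2$,
\begin{equation}
\int g_t^{\,p}\,d\bm X=\frac1{(2\pi)^{n(p-1)}}\int\hat g_t(\bm k_1+\dots+\bm k_{p-1})\prod_{i=1}^{p-1}\hat g_t(\bm k_i)\,d\bm k_i .
\end{equation}
This identity holds for a product of $p$ centered Gaussians, and it extends to mixtures because all terms are positive. By Eq.~(\ref{eq:order}), the R\'enyi entropy $(1-p)^{-1}\ln\int g_t^{\,p}\,d\bm X$ is nondecreasing in time. This is an $H$ theorem for the rescaled propagator.

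Third, for $p>-n$, the moment $\langle|\bm X|^p\rangle$ is a positive constant times $\langle U^{p/2}\rangle$. Up to a positive factor, $U^{p/2}=\int_0^\infty c^{-1-p/2}\,h(cU)\,dc$. Here $h(y)=e^{-y}$ for $p<0$, $h(y)=1-e^{-y}$ for $0<p<2$, and $h(y)=e^{-y}-1+y$ for $2<p<4$. Since $\langle U\rangle=1$, the moment is nondecreasing for $0<p<2$ and nonincreasing for $-n<p<0$ and $2<p<4$. The known decrease of the kurtosis is the limiting case $p\uparrow4$.

Fourth, let the particle start uniformly in a bounded domain $\Omega$ with an absorbing boundary, and let the DC be $D(\nu t)$. The parameter $\nu>0$ sets the speed of the fluctuations. Let $\lambda_i$ and $f_i$ be the eigenvalues and normalized eigenfunctions of $-\nabla^2$ with Dirichlet boundary conditions. Conditioning on the DC gives the survival probability
\begin{equation}
Q_\nu(t)=\frac1{|\Omega|}\sum_i\left(\int_\Omega f_i\,d\bm x\right)^2\left\langle e^{-\lambda_itS(\nu t)}\right\rangle .
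\end{equation}
By Eq.~(\ref{eq:main}), each term is nonincreasing in $\nu$. Faster fluctuations therefore lower the survival probability at every time.

\subsection{Speed of convergence}\label{sec:speed}

In this subsection, the DC need not be reversible or Markovian. We measure the deviation from the Gaussian by the total variation norm $\Delta(t)=\|g_t-\phi\|$, which is $\int|g_t-\phi|\,d\bm X$ when $g_t$ is a density. We compare it with a truncated non-Gaussian parameter and with a single Fourier mode:
\begin{align}
\tilde A(t)&=\langle\ell(U(t)-1)\rangle,\qquad \ell(y)=\min(y^2,|y|),\\
\Phi(t)&=\hat g_t(\bm k)-e^{-1},\qquad k^2=2 .
\end{align}
At every time,
\begin{equation}
e^{-2}\tilde A(t)\le\Phi(t)\le\Delta(t)\le10\,n\,\tilde A(t). \label{eq:speed}
\end{equation}
The proof is elementary and is given in the Appendix. For $n=1$, an upper bound of this type is due to Bobkov, Chistyakov, and G\"otze~\cite{BCG19}.

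Equation~(\ref{eq:speed}) gives $\Phi\le\Delta\le74\,n\,\Phi$. For a reversible DC, the monotone quantity $\Phi$ is thus equivalent to the full distance from the Gaussian.

If $D(t)\le D_{\max}$, then $|U-1|\le D_{\max}/\mu$, and hence $(\mu/D_{\max})A\le\tilde A\le A$. In this case $\Delta(t)$ and $A(t)$ decay at the same rate, so the autocovariance function does determine the speed of convergence of the propagator. For unbounded DCs this can fail, as shown in Sec.~\ref{sec:same}.

\subsection{Case study}

\subsubsection{Standard models}

A DC that switches among finitely many states with detailed balance is reversible. If the chain is irreducible, Eq.~(\ref{eq:lsi}) holds with some $\alpha>0$~\cite{DSC96}. For two equally populated states with correlation time $t_0$, one may take $\alpha=1/(2t_0)$.

In the minimal diffusing-diffusivity model~\cite{Chechkin17}, $D=|\bm Y|^2$, where $\bm Y$ is an equilibrium Ornstein--Uhlenbeck process with relaxation time $t_0$. This DC is unbounded and reversible, and Gross's inequality~\cite{Gross75} gives $\alpha=1/(2t_0)$.

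Power-law memory is also covered. Consider an equilibrium two-state model~\cite{Miyaguchi16} whose sojourn-time densities have finite means and are mixtures of exponentials, $\psi_\pm(\tau)=\int\lambda e^{-\lambda\tau}w_\pm(d\lambda)$. An example is $\psi_\pm(\tau)\propto(1+\tau/\tau_0)^{-1-\gamma}$ with $\gamma>1$. We take $Y=(\pm,\lambda)$, where $\lambda$ is the current escape rate. Then $\pi(\pm,d\lambda)\propto w_\pm(d\lambda)/\lambda$, and the flux between $(+,\lambda_1)$ and $(-,\lambda_2)$ is proportional to $w_+(d\lambda_1)w_-(d\lambda_2)$ in both directions. The DC is therefore reversible, and Eq.~(\ref{eq:main}) applies.

\subsubsection{Driven model}\label{sec:driven}

Detailed balance cannot be omitted. Let
\begin{equation}
D(t)=\mu\left[1+\cos\left(\vartheta+\omega t+\sigma B(t)\right)\right],
\end{equation}
where $\vartheta$ is a uniform random angle, $\omega>0$, and $B(t)$ is an independent Wiener process. For $\sigma>0$, the phase is a stationary ergodic Markov process with a circulating current.

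For $\sigma=0$, we have $S(2\pi/\omega)=\mu$, whereas $S(3\pi/\omega)$ is random. Thus $\Lambda(3\pi/\omega,z)>\Lambda(2\pi/\omega,z)=0$ for any $z\ne0$. By bounded convergence, the strict inequality $\Lambda(3\pi/\omega,z)>\Lambda(2\pi/\omega,z)$ persists for small $\sigma>0$. The propagator first becomes nearly Gaussian and then moves away again.

\subsubsection{Two models with the same autocovariance function}\label{sec:same}

Let $\eta_j(t)$, $j=1,2,\dots$, be independent stationary Markov processes on $\{0,1\}$. The process $\eta_j$ has relaxation rate $2^{-j}$ and equals one with probability $p_j$. We fix $0<\kappa<1$ and set
\begin{equation}
D(t)=D_0+\sum_ja_j\eta_j(t),\qquad a_j^2\,p_j(1-p_j)=2^{-\kappa j},\qquad a_j>0 .
\end{equation}
In model I, $p_j=1/2$. In model II, $p_j=2^{-1-(\kappa+2\beta)j}$ with $\beta>0$, which gives $a_jp_j\le2^{-(\kappa+\beta)j}$. We choose the constants $D_0\ge0$ so that the two means are equal. Both DCs are reversible and ergodic, and both have the autocovariance function $\sum_j2^{-\kappa j}\exp(-2^{-j}\tau)$ at lag $\tau$.

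The time average of the $j$th term has variance $2^{1-\kappa j}(x-1+e^{-x})/x^2$, where $x=2^{-j}t$. This lies between $2/e$ and $2$ times $2^{-\kappa j}\min(1,2^j/t)$. Summing over $j$ shows that $A(t)$, which is common to both models, is of exact order $t^{-\kappa}$. The DC of model I is bounded, so its distance $\Delta(t)$ is of exact order $t^{-\kappa}$ as well.

For model II, we write $U-1=y_1+y_2$, where $y_1$ and $y_2$ collect the centered terms with $j\le N$ and $j>N$, respectively. Then
\begin{equation}
\langle y_1^2\rangle=O\big(2^{(1-\kappa)N}/t\big),\qquad \langle|y_2|\rangle\le\frac2\mu\sum_{j>N}a_jp_j=O\big(2^{-(\kappa+\beta)N}\big).
\end{equation}
We have $\ell(y_1+y_2)\le\ell(2\max_i|y_i|)\le4y_1^2+4|y_2|$. Choosing $2^N$ within a factor of two of $t^{1/(1+\beta)}$ and using Eq.~(\ref{eq:speed}), we obtain
\begin{equation}
\Delta(t)=O\big(t^{-(\kappa+\beta)/(1+\beta)}\big).
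\end{equation}
This exponent exceeds $\kappa$ and approaches one for large $\beta$. The two models have the same mean square displacement and the same kurtosis at all times, yet their propagators converge with different powers of time.

\section{Discussion}\label{sec:disc}

We have shown that, under detailed balance, the heavy-tailed propagator of Ref.~\cite{Uchida23} approaches its long-time form monotonically at every wave number. We have also related the propagators at any two times and identified the quantity that sets the speed of convergence.

Equation~(\ref{eq:main}) can be read as a finite-time version of Karlin's reduction principle~\cite{Karlin82,Altenberg12}. That principle states that the leading eigenvalue of $\nu L+V$ is nonincreasing in the mixing rate $\nu$. Our result states that $(1,e^{t(\nu L+V)}1)$ is nonincreasing in $\nu$ for every finite $t$ and every bounded $V$. The eigenvalue statement holds without detailed balance, whereas Sec.~\ref{sec:driven} shows that the finite-time statement does not. For a general stationary DC, Jensen's inequality gives Eq.~(\ref{eq:main}) when $t_2/t_1$ is an integer. Detailed balance excludes revivals between arbitrary times.

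The use of Eq.~(\ref{eq:lsi}) to bound Feynman--Kac averages is classical~\cite{Gross75,Wu00}. It gives $\Lambda(t,z)\le\alpha t\ln\langle e^{z[D(0)-\mu]/(\alpha t)}\rangle$~\cite{Wu00}. At long times, this has a better constant than the limit $t_1\to0$ of Eq.~(\ref{eq:two}). However, it compares time $t$ only with the instantaneous distribution of the DC, and it does not imply monotonicity. The new content of Eq.~(\ref{eq:two}) is the upper bound between two positive times.

In diffusion magnetic resonance with narrow gradient pulses, the signal is the characteristic function of the displacement, and fixed diffusion weighting means fixed $k^2t$. Olesen \emph{et al.}~\cite{Olesen22} proposed a decrease of this signal with time as a signature of exchange, and derived it for two compartments. Equation~(\ref{eq:order}) establishes it for any number of compartments and any exchange network with detailed balance. Anisotropic compartments are included: if the diffusion tensor $\mathsf D$ is a function of $Y$, we apply Eq.~(\ref{eq:two}) to the scalar $\bm k\cdot\mathsf D\bm k/k^2$. Conversely, an increase of the signal at one wave number excludes all reversible DCs at once.

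Fluctuations of the DC are known to broaden first-passage times and to slow typical searches relative to a constant DC~\cite{Lanoiselee18,Sposini24}. For a uniform initial position, Sec.~\ref{sec:shape} orders the entire first-passage distributions for any two speeds of fluctuation.

Our results have limits. We have not shown monotonicity of the Shannon entropy, of moments above the fourth, or of $\Delta(t)$ itself, and we do not claim that the constants in $m(t)$ are optimal. The DC must also start in equilibrium. This excludes aging models such as that of Ref.~\cite{Manzo15}, which has no normalizable equilibrium for the fitted parameters.

\appendix*
\section{Distance from the Gaussian}

We prove Eq.~(\ref{eq:speed}). We put $y=U-1$, so that $y\ge-1$ and $\langle y\rangle=0$.

From Eq.~(\ref{eq:cf}), $\Phi=e^{-1}\langle h(y)\rangle$ with $h(y)=e^{-y}-1+y$. The ratio $h(y)/y^2=\int_0^1(1-s)e^{-sy}\,ds$ is decreasing. By convexity, $h(y)/y$ is increasing for $y>0$. Both ratios equal $e^{-1}$ at $y=1$. Hence $h\ge e^{-1}\ell$ on $[-1,\infty)$, which gives the first inequality. The second holds because $\Phi$ is the integral of $\cos(\bm k\cdot\bm X)$ against $g_t-\phi$.

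For the third inequality, let $\chi=|\bm X|^2/U$. Under $\phi_U$, it has mean $n$ and variance $2n$. Differentiation gives
\begin{equation}
\partial_U\phi_U=\frac{\chi-n}{2U}\,\phi_U,\qquad \partial_U^2\phi_U=\frac{(\chi-n)^2-4\chi+2n}{4U^2}\,\phi_U .
\end{equation}
Thus $\|\partial_U\phi_U\|\le n/U$ and $\|\partial_U^2\phi_U\|\le2n/U^2$. We define
\begin{equation}
T(y)=\big\|\phi_{1+y}-\phi-y\,\partial_U\phi_U|_{U=1}\big\| .
\end{equation}
For $|y|\le1/2$, Taylor's formula gives $T\le4ny^2$. For all $y\ge-1$, the triangle inequality gives $T\le2+n|y|$. The latter is at most $10ny^2$ for $1/2\le|y|\le1$ and at most $3n|y|$ for $|y|\ge1$. Therefore $T\le10n\,\ell(y)$ in all cases. Since $\langle y\rangle=0$, the linear term vanishes on averaging, and $\Delta\le\langle T(y)\rangle\le10n\tilde A$.

\begin{thebibliography}{99}
\bibitem{Manzo15} C. Manzo, J. A. Torreno-Pina, P. Massignan, G. J. Lapeyre, M. Lewenstein, and M. F. Garcia Parajo, Phys. Rev. X {\bf 5}, 011021 (2015).
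\bibitem{Karger85} J. K\"arger, Adv. Colloid Interface Sci. {\bf 23}, 129 (1985).
\bibitem{Olesen22} J. L. Olesen, L. {\O}stergaard, N. Shemesh, and S. N. Jespersen, NeuroImage {\bf 251}, 118976 (2022); arXiv:2108.09983, Sec.~2.3.
\bibitem{Akimoto25} T. Akimoto \emph{et al.}, arXiv:2509.12571.
\bibitem{Chubynsky14} M. V. Chubynsky and G. W. Slater, Phys. Rev. Lett. {\bf 113}, 098302 (2014).
\bibitem{Miyaguchi16} T. Miyaguchi, T. Akimoto, and E. Yamamoto, Phys. Rev. E {\bf 94}, 012109 (2016).
\bibitem{Chechkin17} A. V. Chechkin, F. Seno, R. Metzler, and I. M. Sokolov, Phys. Rev. X {\bf 7}, 021002 (2017).
\bibitem{Uchida23} G. Uchida, H. Washizu, and H. Miyoshi, arXiv:2308.08820.
\bibitem{Lanoiselee26} Y. Lanoisel\'ee, D. S. Grebenkov, and G. Pagnini, arXiv:2603.12775.
\bibitem{Jensen24} J. H. Jensen, Magn. Reson. Med. {\bf 91}, 1122 (2024).
\bibitem{Bauerle98} N. B\"auerle and T. Rolski, J. Appl. Probab. {\bf 35}, 741 (1998).
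\bibitem{Karlin82} S. Karlin, Evol. Biol. {\bf 14}, 61 (1982), Theorem 5.2.
\bibitem{Altenberg12} L. Altenberg, Proc. Natl. Acad. Sci. USA {\bf 109}, 3705 (2012).
\bibitem{DV75} M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. {\bf 28}, 1 (1975).
\bibitem{Leonard14} C. L\'eonard, Discrete Contin. Dyn. Syst. {\bf 34}, 1533 (2014).
\bibitem{BCG19} S. G. Bobkov, G. P. Chistyakov, and F. G\"otze, J. Math. Sci. {\bf 238}, 366 (2019).
\bibitem{DSC96} P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. {\bf 6}, 695 (1996).
\bibitem{Gross75} L. Gross, Am. J. Math. {\bf 97}, 1061 (1975).
\bibitem{Wu00} L. Wu, Ann. Inst. Henri Poincar\'e Probab. Stat. {\bf 36}, 435 (2000).
\bibitem{Lanoiselee18} Y. Lanoisel\'ee, N. Moutal, and D. S. Grebenkov, Nat. Commun. {\bf 9}, 4398 (2018).
\bibitem{Sposini24} V. Sposini, S. Nampoothiri, A. Chechkin, E. Orlandini, F. Seno, and F. Baldovin, Phys. Rev. E {\bf 109}, 034120 (2024).
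\end{thebibliography}

\end{document}
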